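\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\bI}{\mathbf{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Parallel servers with multi-component jobs:\\ a short proof of steady-state asymptotic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of parallel servers is considered, in which each job samples a few servers and places its components on them by either the least-load or the water-filling rule. Shneer and Stolyar proved that, at any sub-critical load, the stationary empirical distribution of workloads has a deterministic limit as the number of servers grows. Hence the workloads are asymptotically independent. We give a short proof of their theorem under the same assumptions.

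The proof deals with the stationary system only. One martingale estimate shows that a certain monotone map on distributions turns any lower bound on the limiting state into another lower bound. Iterating the map from zero gives a bound that already accounts for the entire system load, which forces it to be exact. No coupling of processes, workload truncation, or transient mean-field limit is needed.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Shneer and Stolyar \cite{SS}. Their model has $n$ unit-speed servers and finitely many classes of jobs, which arrive as Poisson processes with rates proportional to $n$. A class-$j$ job samples $d_j$ servers and brings $k_j\le d_j$ {\em components}, whose sizes are exchangeable and have finite mean. A {\em least-load} job gives one component to each of the $k_j$ sampled servers with the smallest workloads. A {\em water-filling} job pours its components, one at a time, into the sampled servers, and sets aside one lowest server after each component. The model contains cancel-on-start redundancy, and also cancel-on-completion redundancy with i.i.d.\ exponential replicas.

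The {\bf main results} of \cite{SS} appear below as Theorem~\ref{thm-main} and Corollary~\ref{cor-main}. If the load $\rho$ is below $1$, the stationary empirical distribution of workloads converges, as $n\to\infty$, to a deterministic distribution on $[0,\infty)$, whose tail is Lipschitz and strictly decreasing. This gives {\bf steady-state asymptotic independence} of the workloads of any fixed number of servers. We prove these statements in full, and use no result of \cite{SS}.

As for the method, the proof in \cite{SS} first lets $n\to\infty$ on finite time intervals, then studies the limiting trajectories as time goes to infinity, and finally compares them with the stationary system. We replace these three stages by the iteration of one explicit map $T$ on distributions. The argument also identifies the limit as the only fixed point of $T$ with no mass at infinity.

Section~\ref{sec-discussion} explains the idea, and Section~\ref{sec-prev} reviews related work. Notation is collected in Section~\ref{sec-notation}, and the model and results are stated in Section~\ref{sec-model}. The proof occupies Sections~\ref{sec-arrival}--\ref{sec-proof}. These treat, in turn, the map $T$, the limits of stationary distributions, the fixed points of $T$, and the conclusion. Stability for fixed $n$, which the theorem presupposes, is verified in the appendix.

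\section{Discussion of the proof}
\label{sec-discussion}

In a large system, a given server is sampled at rate $\alpha=\sum_j\lambda_jd_j$, where $\lambda_j$ is the class-$j$ arrival rate per server. Suppose that the workloads sampled by a job are i.i.d.\ with tail function $x=(x_w,~w\ge0)$. Let $Y$ be the workload of a sampled server just after the job is placed, and let $\eta$ be an independent exponential time of rate $\alpha$. We define $Tx$ as the tail function of $(Y-\eta)^+$. Thus $T$ is one step of a recursion of Lindley's type \cite{Lindley}.

Let $y$ be a subsequential limit of the stationary empirical tail functions. A priori $y$ is random. We show that
$$
\E y_0\le\rho,\qquad \E y=\E Ty,\qquad y\ge z ~\mbox{ implies }~ y\ge Tz \quad\mbox{for deterministic $z$}.
$$
By the third property, $y$ dominates $x^*=\lim_r T^r0$. Every fixed point of $T$ has busy fraction at least $\rho$, so the first property gives $y_0=x^*_0$. The second property carries this equality from $w=0$ to all $w$, because $\eta$ has a positive density on the whole half-line.

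Two ideas are taken from \cite{SS}. One is the general plan of bounding the stationary state from below and closing the gap by conservation of work. The other is the observation that servers with finite workloads receive at least their proportional share of new work, and that this excludes mass at infinity. Here it becomes Lemma~\ref{lem-T}(ii).

The new step is the third property above, which follows directly from the stationary identity in Lemma~\ref{lem-rep}. It makes unnecessary the branching construction of dependence sets, the finite-interval independence theorem, and the fluid sample paths of \cite{SS}. Monotonicity is needed only for a single job placement, so no two processes are ever coupled. The truncated systems and auxiliary subsystems of \cite{SS} are replaced by one integration of the fixed point equation. The tracking of tagged servers in the last stage of \cite{SS} is replaced by the single display \eqref{eq-final}.

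\section{Previous work}
\label{sec-prev}

Steady-state asymptotic independence was obtained in \cite{VDK} for the shorter of two sampled queues with exponential job sizes. Paper \cite{BLP} obtains it for several policies with more general sizes, including a single least-load class with $k_j=1$. For redundancy models it served as a conjecture in \cite{Gardner,HBV}, and \cite{SS} proved it for the model considered here. The later paper \cite{St} treats cancel-on-completion systems, which need not conserve work, again through truncated systems, mean-field limits and their fixed points. We know of no proof of Theorem~\ref{thm-main} in its full generality other than that in \cite{SS}.

Fixed point equations for the limiting workload distribution are well known; see \cite{HV,HBV,St}. Our equation \eqref{eq-cross} is a level-crossing equation of this kind. For one least-load class with $k_j=1$, it is the integral equation of \cite{HV}, which is derived there from the independence result of \cite{BLP} and solved by a different iteration. Iterating a monotone map on distributions from the point mass at zero is a standard device for recursive distributional equations \cite{AB}.

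Improving a high-probability bound step by step also has precedents. Examples are the layered induction of \cite{ABKU} and, closer to our setting, the iterative state-space peeling of \cite{LGY1,LGY2}. The latter works directly in steady state, using drift estimates for queue-length models.

\section{Basic notation}
\label{sec-notation}

We write $\R_+=[0,\infty)$, and $\bar\R_+=[0,\infty]$ for its compactification. Minimum and maximum are denoted by $\wedge$ and $\vee$, and $a^+\doteq a\vee0$. For vectors and functions, these operations and all inequalities are pointwise. The coordinates of a vector $v$, sorted in non-decreasing order, are $v_{(1)},v_{(2)},\ldots$. The symbol $\bI$ denotes an indicator, $\Rightarrow$ denotes convergence in distribution, and w.p.1 stands for ``with probability one.''

Let $\cx$ be the set of non-increasing right-continuous functions $x=(x_w,~w\in\R_+)$ with values in $[0,1]$. We identify $x$ with the distribution on $\bar\R_+$ that gives mass $x_w$ to $(w,\infty]$. Its mass at infinity is $x_\infty\doteq\lim_{w\to\infty}x_w$, and $x$ is {\em proper} if $x_\infty=0$. The zero function $0\in\cx$ is the point mass at zero. Under weak convergence of distributions on $\bar\R_+$, the space $\cx$ is compact and metrizable. Convergence to $x$ in $\cx$ implies pointwise convergence at each continuity point $w>0$ of $x$, and is implied by pointwise convergence on a dense set.

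\section{Formal model and main results}
\label{sec-model}

\subsection{Model}

Each of $n$ servers has a workload in $\R_+$, which decreases at unit speed while positive. Job classes $j$ form a finite set $\cj$, and arrive as independent Poisson processes with rates $n\lambda_j(n)$. Class $j$ has integer parameters $1\le k_j\le d_j$ and an exchangeable distribution $F_j$ on $\R_+^{k_j}$. Independently of the past, a class-$j$ job selects $d_j$ distinct servers uniformly at random, and independently draws component sizes $\xi=(\xi_1,\ldots,\xi_{k_j})$ from $F_j$. We assume that
$$
0<s_j\doteq\E(\xi_1+\cdots+\xi_{k_j})<\infty .
$$
By exchangeability, $\E\xi_\ell=s_j/k_j$ for each $\ell$. We set $d\doteq\max_jd_j$ and take $n\ge d$. Each class follows one of two rules.

{\em Least-load.} For each $\ell\le k_j$, the selected server with the $\ell$-th smallest workload receives the amount $\xi_\ell$.

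{\em Water-filling.} At first all selected servers are active. For $\ell=1,\ldots,k_j$ in turn, the lowest active workloads are raised to a common level, chosen so that the total amount added is $\xi_\ell$; then one active server with the smallest workload becomes inactive.

Ties may be resolved in any way, since this does not affect the empirical distribution of workloads.

\subsection{Asymptotic regime}

We let $n\to\infty$ and assume that
$$
\lambda_j(n)\to\lambda_j>0,\quad j\in\cj,\qquad\qquad \rho\doteq\sum_j\lambda_js_j<1 .
$$
Put $\lambda(n)\doteq\sum_j\lambda_j(n)$, $\rho(n)\doteq\sum_j\lambda_j(n)s_j$ and $\alpha\doteq\sum_j\lambda_jd_j$. (In \cite{SS} the units are chosen so that $\sum_j\lambda_j=\rho$. We do not need this normalization.)

With $W_i^n(t)$ the workload of server $i$ at time $t$, the state of the $n$-th system is the element $x^n(t)\in\cx$ given by
$$
x^n_w(t)\doteq\frac1n\sum_{i=1}^n\bI\{W_i^n(t)>w\},\qquad w\ge0 .
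$$
We consider only those $n$ for which $\rho(n)<1$. The Markov process $x^n(\cdot)$ then has a unique stationary distribution (see the appendix), and $x^n(\infty)$ denotes a random element with that distribution.

\subsection{Main results}

\begin{thm}[Shneer and Stolyar \cite{SS}]
\label{thm-main}
As $n\to\infty$,
$$
x^n(\infty)\Rightarrow x^*
$$
for a unique deterministic $x^*\in\cx$. This element is proper and has $x^*_0=\rho$. As a function of $w\in\R_+$, it is Lipschitz and strictly decreasing, and hence positive.
\end{thm}

\begin{cor}[Steady-state asymptotic independence]
\label{cor-main}
Let $W_1^n(\infty),\ldots,W_n^n(\infty)$ be the stationary workloads, with ties resolved symmetrically (or with the servers listed in uniformly random order). For fixed $m$, the vector $(W_1^n(\infty),\ldots,W_m^n(\infty))$ converges in distribution to a vector of $m$ i.i.d.\ variables with distribution $x^*$.
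\end{cor}

The corollary follows in the usual way. The $m$ workloads are distributed as a sample without replacement from $x^n(\infty)$. Sampling with replacement instead changes their law by at most $m^2/n$ in total variation. By the theorem, the law of the latter sample converges to the $m$-fold product of $x^*$.

\section{A single job arrival}
\label{sec-arrival}

\subsection{Placement map}

We first express both rules by formulas that also make sense for infinite workloads. For $v\in\bar\R_+^{d_j}$ and $\xi\in\R_+^{k_j}$, start from the sorted vector $u=(v_{(1)},\ldots,v_{(d_j)})$ and perform steps $\ell=1,\ldots,k_j$. For a least-load class, step $\ell$ adds $\xi_\ell$ to $u_\ell$. For a water-filling class, it replaces $u_i$ by $u_i\vee L$ for all $i\ge\ell$, where
\begin{equation}
\label{eq-level}
L=\min_{\ell\le r\le d_j}\frac{\xi_\ell+u_\ell+\cdots+u_r}{r-\ell+1}.
\end{equation}
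Denote the final vector by $\Phi_j(v,\xi)$, and its coordinates by $\Phi_{j,i}(v,\xi)$. Clearly $\Phi_{j,i}(v,\xi)\ge v_{(i)}$.

\begin{lem}
\label{lem-place}
(i) $\Phi_j(v,\xi)$ is continuous and non-decreasing in $v\in\bar\R_+^{d_j}$.

(ii) If exactly $m$ coordinates of $v$ are finite, then
$$
\sum_{i\le m}\left[\Phi_{j,i}(v,\xi)-v_{(i)}\right]=\xi_1+\cdots+\xi_{m\wedge k_j}.
$$
If $m=d_j$, then $\Phi_j(v,\xi)$ lists the workloads produced by the class-$j$ rule.
\end{lem}

{\em Proof.} Sorting, addition, division by a positive constant, minimum and maximum are all continuous and non-decreasing for arguments in $\bar\R_+$. This gives (i).

Part (ii) is immediate for a least-load class. For a water-filling class, every step leaves $u$ sorted, and steps $\ell>m$ do not touch the first $m$ coordinates. In a step $\ell\le m$ the level $L$ is finite, and \eqref{eq-level} says that $\max_{\ell\le r\le m}\sum_{i=\ell}^r(L-u_i)=\xi_\ell$. The summands are non-increasing in $i$ and $\xi_\ell\ge0$, so $\sum_{i=\ell}^m(L-u_i)^+=\xi_\ell$. Thus the step pours exactly $\xi_\ell$ into coordinates $\ell,\ldots,m$. Coordinate $\ell$, a lowest one among them, is not used again.
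$\Box$

\subsection{Maps on distributions}

The number of servers that a job lifts across level $w\in\R_+$ is
$$
N_{j,w}(v,\xi)\doteq\sum_{i=1}^{d_j}\bI\{v_{(i)}\le w<\Phi_{j,i}(v,\xi)\}.
$$
Given $x\in\cx$ and a class $j$, let $V$ have $d_j$ i.i.d.\ coordinates with distribution $x$, and let $\xi$ be independent of $V$ with distribution $F_j$. Define
\begin{align}
h_w(x)&\doteq\sum_j\lambda_j\,\E N_{j,w}(V,\xi),\label{eq-h}\\
(Qx)_w&\doteq x_w+\frac{h_w(x)}{\alpha}=\sum_j\frac{\lambda_j}{\alpha}\sum_{i=1}^{d_j}\pr\{\Phi_{j,i}(V,\xi)>w\},\label{eq-Q}\\
(Tx)_w&\doteq\int_0^\infty\alpha e^{-\alpha t}(Qx)_{w+t}\,dt.\label{eq-T}
\end{align}
Here $h_w(x)\in[0,\alpha]$ is the rate of upcrossings of level $w$. The last expression in \eqref{eq-Q} shows that $Qx$ is a mixture of distributions on $\bar\R_+$. So $Qx\in\cx$, and therefore $Tx\in\cx$.

\begin{lem}
\label{lem-T}
(i) The maps $Q$ and $T$ are non-decreasing. For each $w\in\R_+$, $(Tx)_w$ is a continuous function of $x\in\cx$.

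(ii) For every $x\in\cx$,
$$
\int_0^\infty h_w(x)\,dw\ge\rho(1-x_\infty),
$$
with equality if $x$ is proper.
\end{lem}

{\em Proof.} (i) If $x\le x'$, the corresponding samples can be chosen so that $V\le V'$. Lemma~\ref{lem-place}(i) then gives $Qx\le Qx'$, and so $Tx\le Tx'$. If $x'\to x$, then $V'\Rightarrow V$, and Lemma~\ref{lem-place}(i) gives $Qx'\to Qx$ in $\cx$. In particular this convergence holds at almost every point, so bounded convergence applies in \eqref{eq-T}.

(ii) Let $m$ be the number of finite coordinates of $V$. By Lemma~\ref{lem-place}(ii),
$$
\int_0^\infty N_{j,w}(V,\xi)\,dw=\xi_1+\cdots+\xi_{m\wedge k_j}.
$$
Given $V$, this has mean $s_j(m\wedge k_j)/k_j\ge s_jm/d_j$, with equality if $m=d_j$. Now use $\E m=d_j(1-x_\infty)$, multiply by $\lambda_j$, and sum over $j$.
$\Box$

\section{Limits of stationary distributions}
\label{sec-stat}

In this section $x^n(t)$, $t\in\R$, is a stationary version of the process.

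\begin{lem}
\label{lem-rep}
For each $w\in\R_+$,
\begin{equation}
\label{eq-rep}
x^n_w(0)=\int_0^\infty\alpha e^{-\alpha t}\,(Qx^n(-t))_{w+t}\,dt+\epsilon^n_w,
\end{equation}
where $\E|\epsilon^n_w|\to0$ as $n\to\infty$.
\end{lem}

{\em Proof.} Let $Y(t)\doteq x^n_{w-t}(t)$ for $t\le0$. The level $w-t$ is non-negative and falls at the same speed as the positive workloads, so $Y$ is constant between arrivals. A class-$j$ job that arrives at time $t$ and selects workloads $v$ increases $Y$ by $N_{j,w-t}(v,\xi)/n\le d/n$. Compensating these jumps, we have on any interval $[-\tau,0]$
$$
dY(t)=h^n_{w-t}(x^n(t))\,dt+dM(t).
$$
Here $h^n$ is defined as in \eqref{eq-h}, but with rates $\lambda_j(n)$ and with $V$ sampled from the $n$ workloads without replacement. The process $M$ is a martingale, whose predictable quadratic variation grows at rate at most $n\lambda(n)(d/n)^2$.

A sample with replacement repeats a server with probability at most $d^2/n$, and given no repetition it is a sample without replacement. Hence, uniformly in the level and the state,
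$$
|h^n-h|\le\delta_n\doteq\frac{\lambda(n)d^3}{n}+d\sum_j|\lambda_j(n)-\lambda_j|\to0 .
$$
By \eqref{eq-Q}, $\alpha Y(t)+h_{w-t}(x^n(t))=\alpha(Qx^n(t))_{w-t}$. Integrating $d(e^{\alpha t}Y(t))$ over $[-\tau,0]$ therefore gives
$$
\left|Y(0)-\int_{-\tau}^0\alpha e^{\alpha t}(Qx^n(t))_{w-t}\,dt\right|
\le e^{-\alpha\tau}+\frac{\delta_n}{\alpha}+\left|\int_{-\tau}^0e^{\alpha t}\,dM(t)\right| .
$$
The last term has second moment at most $\lambda(n)d^2/(2\alpha n)$. Taking expectations and letting $\tau\to\infty$, we obtain $\E|\epsilon^n_w|\le\delta_n/\alpha+d\sqrt{\lambda(n)/(2\alpha n)}$.
$\Box$

\begin{lem}
\label{lem-limit}
Suppose $x^n(\infty)\Rightarrow y$ along a subsequence, where $y$ is a random element of $\cx$. Then:

(i) $\E y_0\le\rho$;

(ii) $\E y_w=\E(Ty)_w$ for all $w\in\R_+$;

(iii) if $z\in\cx$ is deterministic and $y\ge z$ w.p.1, then $y\ge Tz$ w.p.1.
\end{lem}

{\em Proof.} All limits in $n$ are along the subsequence. Let $C$ be a countable dense set of points $w>0$ at which the monotone function $w\mapsto\E y_w$ is continuous. At each $w\in C$ the function $y$ is continuous w.p.1, and so $x^n_w(\infty)\Rightarrow y_w$.

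(i) Let $Z<\infty$ be the workload per server at time $0$, and let $A(t)$ be the work per server that arrives in $(0,t]$. The work per server completed in this interval is at most $t$ and at most $Z+A(t)$. So
$$
\int_0^tx^n_0(u)\,du\le(Z\wedge t)+A(t).
$$
Take expectations, divide by $t$, and let $t\to\infty$. Since $\E A(t)=\rho(n)t$, we get $\E x^n_0(\infty)\le\rho(n)$. Hence $\E y_w\le\rho$ for $w\in C$, and we let $w\downarrow0$.

(ii) By \eqref{eq-rep} and stationarity, $\E x^n_w(\infty)-\E(Tx^n(\infty))_w\to0$. With Lemma~\ref{lem-T}(i), this proves the claim for $w\in C$. Both sides are right-continuous in $w$, so it holds for all $w\in\R_+$.

(iii) Fix $w\in C$. By \eqref{eq-rep} and the monotonicity of $Q$,
$$
(Tz)_w-x^n_w(0)\le\int_0^\infty\alpha e^{-\alpha t}\Big[(Qz)_{w+t}-\big(Q(x^n(-t)\wedge z)\big)_{w+t}\Big]dt+|\epsilon^n_w| .
$$
Again by monotonicity, the right side is non-negative, so it also bounds the positive part of the left side. Taking expectations and using stationarity,
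$$
\E\big[(Tz)_w-x^n_w(\infty)\big]^+\le(Tz)_w-\E\big(T(x^n(\infty)\wedge z)\big)_w+\E|\epsilon^n_w| .
$$
The map $x\mapsto x\wedge z$ is continuous on $\cx$, so $x^n(\infty)\wedge z\Rightarrow y\wedge z=z$. By Lemma~\ref{lem-T}(i), the right side tends to $0$. Thus, w.p.1, $y_w\ge(Tz)_w$ for all $w\in C$, and by right-continuity for all $w\in\R_+$.
$\Box$

\section{Fixed point}
\label{sec-fp}

Since $0\le T0$ and $T$ is non-decreasing, the iterates $T^r0$ are non-decreasing in $r$. Their pointwise limit
$$
x^*\doteq\lim_{r\to\infty}T^r0
$$
belongs to $\cx$, because a supremum of non-increasing right-continuous functions is again such a function. By Lemma~\ref{lem-T}(i), $Tx^*=x^*$.

\begin{lem}
\label{lem-fp}
Suppose $x\in\cx$, $Tx=x$ and $x_0\le\rho$. Then $x$ is proper, $x_0=\rho$, and $x$ is Lipschitz and strictly decreasing on $\R_+$.
\end{lem}

{\em Proof.} The equation $x=Tx$ reads $x_w=e^{\alpha w}\int_w^\infty\alpha e^{-\alpha u}(Qx)_u\,du$. So $x$ is locally absolutely continuous, with derivative $\alpha x_w-\alpha(Qx)_w=-h_w(x)$ almost everywhere. That is, every fixed point of $T$ satisfies
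\begin{equation}
\label{eq-cross}
x_0-x_w=\int_0^wh_u(x)\,du,\qquad w\in\R_+ .
\end{equation}
In particular $x$ is Lipschitz with constant $\alpha$. Letting $w\to\infty$ and applying Lemma~\ref{lem-T}(ii), we get
$$
x_0\ge\rho+(1-\rho)x_\infty .
$$
As $x_0\le\rho<1$, it follows that $x_\infty=0$ and $x_0=\rho$.

For strict monotonicity it suffices to show that $h_w(x)>0$ for all $w$. Fix a class $j$ and $\delta>0$ such that $\pr\{\xi_1+\cdots+\xi_{k_j}>d_j\delta\}>0$. If a job of total size above $d_j\delta$ selects only workloads in $(w-\delta,w]$, it lifts at least one of them above $w$. Hence $h_w(x)>0$ whenever the distribution $x$ gives positive mass to $(w-\delta,w]$. This distribution has an atom $1-\rho$ at zero, so $h_w(x)>0$ on $[0,\delta)$. By \eqref{eq-cross}, it has density $h_w(x)$ on $(0,\infty)$. So positivity of $h_w(x)$ on $[0,r\delta)$ implies positivity on $[0,(r+1)\delta)$, and induction on $r$ completes the proof.
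$\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

Since $\cx$ is compact, every subsequence of $x^n(\infty)$ has a further subsequence that converges in distribution. Let $y$ be any such limit.

Start from $y\ge0$ and apply Lemma~\ref{lem-limit}(iii) repeatedly. This gives $y\ge T^r0$ for all $r$, and so $y\ge x^*$, w.p.1. Then $x^*_0\le\E y_0\le\rho$ by Lemma~\ref{lem-limit}(i). By Lemma~\ref{lem-fp}, $x^*$ is proper, Lipschitz and strictly decreasing, and $x^*_0=\rho$.

Next, by Lemma~\ref{lem-limit}(i), (ii) and $x^*=Tx^*$,
\begin{equation}
\label{eq-final}
0\ge\E y_0-x^*_0=\E\int_0^\infty\alpha e^{-\alpha t}\big[(Qy)_t-(Qx^*)_t\big]\,dt .
\end{equation}
The integrand is non-negative, because $y\ge x^*$. So, w.p.1, $(Qy)_t=(Qx^*)_t$ for almost every $t$, and therefore $Ty=Tx^*=x^*$. Lemma~\ref{lem-limit}(ii) now gives $\E y_w=x^*_w$ for every $w$. Together with $y\ge x^*$ and right-continuity, this shows that $y=x^*$ w.p.1.

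All subsequential limits thus equal $x^*$. Hence $x^n(\infty)\Rightarrow x^*$, and the limit is unique.
$\Box$

\medskip

The same argument shows that $x^*$ is the only proper fixed point of $T$. Indeed, a proper fixed point $x$ has $x_0=\rho$, by \eqref{eq-cross} and Lemma~\ref{lem-T}(ii). So the deterministic element $y=x$ has properties (i)--(iii) of Lemma~\ref{lem-limit}, and nothing else about $y$ was used above.

\appendix

\section{Stability for fixed $n$}

In \cite{SS} stability is part of the setting, and is justified by reference to the fluid limit method of \cite{FC}. For completeness we verify it by a standard Foster--Lyapunov argument (cf.\ \cite{MT}).

Fix $n$ with $\rho(n)<1$, and let $|W|$ be the Euclidean norm of the workload vector $W\ne0$. Consider a class-$j$ job of total size $S=\sum_\ell\xi_\ell$, which selects workloads $v$ and changes $W$ to $W'$. Component $\ell$ raises workloads only to levels at most $v_{(\ell)}+S$; for water-filling, take $r=\ell$ in \eqref{eq-level}. Hence $|W'|^2-|W|^2\le2\sum_\ell\xi_\ell(v_{(\ell)}+S)$. Since also $0\le|W'|-|W|\le S$,
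$$
|W'|-|W|\le\frac{\sum_\ell\xi_\ell v_{(\ell)}}{|W|}+\Big(S\wedge\frac{S^2}{|W|}\Big).
$$
The average of the $k_j$ smallest selected workloads is at most the average of all $d_j$ of them. So $\E\sum_\ell\xi_\ell v_{(\ell)}\le s_j\sum_iW_i/n$. Between arrivals, $|W|$ decreases at rate $\sum_iW_i/|W|\ge1$. The drift of $|W|$ is therefore at most
$$
-(1-\rho(n))+n\sum_j\lambda_j(n)\,\E_{F_j}\Big(S\wedge\frac{S^2}{|W|}\Big).
$$
By dominated convergence, there are $R,\gamma>0$ such that this is at most $-\gamma$ when $|W|>R$. By Dynkin's formula, the mean time to reach the set $\{|W|\le R\}$ from $W$ is at most $|W|/\gamma$.

From any state in this set, the system is empty $R$ time units later with probability at least $e^{-n\lambda(n)R}$, and its mean norm at that time is at most $R+n\rho(n)R$. Repeating such trials shows that the mean time to empty from $W$ is at most $|W|/\gamma$ plus a constant. Job sizes have finite means, so successive entrances to the empty state form regeneration cycles of finite mean length. Thus $x^n(\cdot)$ is positive Harris recurrent, and has a unique stationary distribution.

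\end{document}
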